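\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,bm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\G}{\mathfrak{G}^{\mathrm{Sp}}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pbar}{\overline{\pi}}
\DeclareMathOperator{\sraj}{sraj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\idle}{idle}
\DeclareMathOperator{\rise}{rise}
\DeclareMathOperator{\wt}{wt}
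\DeclareMathOperator{\rank}{rank}

\title[Regularity of Skew-Symmetric Matrix Schubert Varieties]{Orthodontia and the Regularity of Skew-Symmetric Matrix Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Castelnuovo--Mumford regularity of every skew-symmetric matrix Schubert variety. The answer is read from longest paths in a graph attached to a perfect matching, and it comes from an orthodontia formula for symplectic Grothendieck polynomials. The same formula yields the leading monomial and the entire top-degree component of each of these polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Matrix Schubert varieties are defined by bounding the ranks of the northwest submatrices of a matrix. Their K-polynomials are the Grothendieck polynomials $\mathfrak{G}_w$ \cite{KM}, so their Castelnuovo--Mumford regularity is determined by $\deg\mathfrak{G}_w$ \cite{RRRSW}. Pechenik, Speyer, and Weigandt \cite{PSW} expressed this degree through increasing subsequences of $w$; see also \cite{DMS,PY}.

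The same rank conditions on skew-symmetric matrices define the \emph{skew-symmetric matrix Schubert varieties} $X_z$ of Marberg and Pawlowski \cite{MP2}, indexed by fixed-point-free involutions $z$. Up to affine factors, they include the classical Pfaffian varieties and all ordinary matrix Schubert varieties. Their K-polynomials are the \emph{symplectic Grothendieck polynomials} $\G_z$ of Wyser and Yong \cite{WY}. The problem of finding their regularity was taken up by Pechenik and St.Denis \cite{PS}, who computed the degrees of the symmetric $P$-Grothendieck polynomials and deduced an upper bound on the regularity for certain vexillary $z$. Earlier results on Pfaffian ladders appear in \cite{DG}. To our knowledge, neither the regularity nor the degree was known for general $z$.

We solve this problem using the idea behind the orthodontia formula of M\'esz\'aros, Setiabrata, and St.~Dizier \cite{MSS}, which extends work of Magyar \cite{Mag}:
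\[
\mathfrak{G}_w=\omega_1^{k_1}\cdots\omega_n^{k_n}\pbar_{i_1}(\omega_{i_1}^{m_1}\pbar_{i_2}(\omega_{i_2}^{m_2}\cdots\pbar_{i_l}(\omega_{i_l}^{m_l})\cdots)),\qquad \omega_i=x_1\cdots x_i.
\]
Each operator $\pbar_j$ is an isobaric divided difference that has absorbed a linear factor. The polynomial is thereby built upward from $1$, and its degree can be followed along the way.

To state our results, let $I_n$ be the set of fixed-point-free involutions in $S_n$, for $n$ even. Given $z\in I_n$, write
\[
p\to q\quad\text{if}\quad p<q\ \text{ and either }\ z(p)<z(q)\ \text{ or }\ z(p)=q.
\]
The \emph{height} $h_z(p)$ is the largest number of vertices on a directed path starting at $p$. Set
\[
r_p(z)=n+1-p-h_z(p),\qquad \bm r(z)=(r_1(z),\ldots,r_n(z)),\qquad \sraj(z)=\sum_{p=1}^n r_p(z).
\]
Without the arrows $p\to z(p)$, these would be the Rajchgot code and index of \cite{PSW}. Finally, let $\ell(z)=\frac12(\inv(z)-\frac n2)$, where $\inv$ counts inversions.

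\begin{theorem}\label{thm:main}
For any $z\in I_n$,
\[
\deg\G_z=\sraj(z)\qquad\text{and}\qquad \reg\mathbb{C}[X_z]=\tfrac12\sraj(z)-\ell(z).
\]
The leading monomial of $\G_z$ is $\bm x^{\bm r(z)}$ in every term order with $x_1<\cdots<x_n$.
\end{theorem}

Beyond the known facts recalled in Section \ref{sec:background}, the proof is elementary. It does not use the regularity formula of \cite{PSW}, which is a special case (Example \ref{ex:typeA}). As a consequence we find the largest regularity that occurs for each $n$ (Corollary \ref{cor:max}).

A closer study of the same argument gives all terms of top degree. Let $\T_z$ denote $(-1)^{\ell(z)}$ times the top-degree homogeneous component of $\G_z$.

\begin{theorem}\label{thm:top}
Let $z\in I_n$ and $\bm r(z)=(r_1,\ldots,r_n)$. If $r_1\geq\cdots\geq r_n$, then $\T_z=\bm x^{\bm r(z)}$. If $r_j<r_{j+1}$, then
\[
\T_z=\partial_j(x_{j+1}\T_{s_jzs_j})\qquad\text{and}\qquad \bm r(s_jzs_j)=(r_1,\ldots,r_{j-1},r_{j+1}+1,r_j-1,r_{j+2},\ldots,r_n).
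\]
This recursion terminates. Up to sign, $\T_z$ is the top-degree component of $\mathfrak{G}_w$ for some $w\in S_n$.
\end{theorem}

\subsection*{Outline of this paper}
Section \ref{sec:background} collects the results we quote. In Section \ref{sec:heights}, we study how heights change when two adjacent vertices of a matching are exchanged. In Section \ref{sec:ortho}, we prove the orthodontia formula and expand it as a sum over objects called sweeps. We prove Theorem \ref{thm:main} in Section \ref{sec:degree} and Theorem \ref{thm:top} in Section \ref{sec:top}. Section \ref{sec:lower} shows that the analogy with ordinary Grothendieck polynomials fails below the top degree.

\section{Background}\label{sec:background}

\subsection{Conventions}
We write $[n]=\{1,\ldots,n\}$, $s_j=(j\ j+1)$, and
\[x\oplus y=x+y-xy=1-(1-x)(1-y).\]
We view $z\in I_n$ as a perfect matching of $[n]$ with \emph{arcs} $\{p,z(p)\}$. The set $I_0$ consists of the empty matching. An index $j$ is a \emph{descent} of $z$ if $z(j)>z(j+1)$ and $z(j)\neq j+1$, that is, if $j\not\to j+1$.

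The number of pairs $p<q$ with $p\not\to q$ is $2\ell(z)$. Two arcs contribute $0$, $1$, or $2$ to $\ell(z)$ according as they lie side by side, cross, or are nested.

\subsection{Symplectic Grothendieck Polynomials}
The \emph{divided difference} and \emph{isobaric divided difference operators} are
\[
\partial_j f=\frac{f-s_jf}{x_j-x_{j+1}}\qquad\text{and}\qquad \dbar_jf=\partial_j((1-x_{j+1})f).
\]
Both commute with multiplication by polynomials symmetric in $x_j,x_{j+1}$, and both return such polynomials. The Leibniz rule $\partial_j(gf)=(\partial_jg)f+(s_jg)\partial_jf$ gives
\begin{equation}\label{eq:leibniz}
\dbar_jf=f+(1-x_j)\partial_jf.
\end{equation}
We need only two standard facts about the ordinary Grothendieck polynomials $\mathfrak{G}_w$ with $w\in S_n$. This set of polynomials is closed under $\dbar_1,\ldots,\dbar_{n-1}$, and it contains $\bm x^\mu$ for each partition $\mu$ with $\mu_p\le n-p$ for all $p$.

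\begin{theorem}[\cite{WY}; see also \cite{MP1}]\label{thm:WY}
There is a unique family of polynomials $\G_z$, for $z\in I_n$, such that
\[
\G_{n\cdots21}=\prod_{\substack{i<j\\ i+j\leq n}}(x_i\oplus x_j)\qquad\text{and}\qquad \dbar_j\G_z=\G_{s_jzs_j}\ \text{ for every descent $j$ of $z$}.
\]
\end{theorem}

Every $z\in I_n$ is reached from $n\cdots21$ by such moves. Indeed, any other $z$ has some $z(j)<z(j+1)$, and then $s_jzs_j$ has more inversions and has $j$ as a descent.

\subsection{Skew-Symmetric Matrix Schubert Varieties}
For $z\in I_n$, let $X_z$ be the variety of complex skew-symmetric $n\times n$ matrices $A=(a_{ij})$ such that
\[
\rank A_{[i],[j]}\leq\#\{p\leq i\mid z(p)\leq j\}\quad\text{for all }i,j\in[n].
\]
Let $A_z$ be the skew-symmetric matrix whose nonzero entries above the diagonal are $1$'s in the positions $(p,z(p))$. The group $B$ of invertible lower triangular matrices acts by $b\cdot A=bAb^{T}$.

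\begin{theorem}[\cite{MP1,MP2}]\label{thm:MP}
The variety $X_z$ is the closure of $B\cdot A_z$. It has codimension $\ell(z)$ and is Cohen--Macaulay. If $a_{ij}$ has weight $t_it_j$, then the multigraded Hilbert series of $\mathbb{C}[X_z]$ is
\[
\frac{\G_z(1-t_1,\ldots,1-t_n)}{\prod_{i<j}(1-t_it_j)}.
\]
\end{theorem}

Regularity always refers to the standard grading $\deg a_{ij}=1$. Write the Hilbert series in this grading as $K_z(u)/(1-u)^{\binom n2}$. For a Cohen--Macaulay ring, the regularity is the degree of this numerator minus the codimension (see \cite{RRRSW}). Thus
\begin{equation}\label{eq:reg}
\reg\mathbb{C}[X_z]=\deg K_z-\ell(z),\qquad\text{where}\quad K_z(t^2)=\G_z(1-t,\ldots,1-t).
\end{equation}

\begin{remark}\label{rem:partial}
For arbitrary $m$, the skew-symmetric matrix Schubert varieties of $m\times m$ matrices are given by the same rank conditions for partial matchings of $[m]$. Join the unmatched vertices $i_1<\cdots<i_d$ to $m+1,\ldots,m+d$, in this order, to get $z\in I_{m+d}$. The Rothe diagram of $z$ lies in $[m]^2$, so the rank conditions with $i,j\leq m$ imply the others \cite[Lemma 3.10]{Ful}. Hence $X_z$ is the product of the given variety with an affine space, and the two have the same regularity. Theorem \ref{thm:main} therefore covers all of these varieties.
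\end{remark}

The following fact is known; we include the short proof.

\begin{lemma}\label{lem:nondescent}
If $j$ is not a descent of $z$, then $\dbar_j\G_z=\G_z$.
\end{lemma}
\begin{proof}
By \eqref{eq:leibniz}, it suffices to show that $\G_z$ is symmetric in $x_j,x_{j+1}$. If $z(j)<z(j+1)$, then $\G_z$ is in the image of $\dbar_j$. If $z(j)=j+1$, the copy of $\mathrm{SL}_2$ in rows and columns $j,j+1$ fixes $A_z$. So $B\cdot A_z$ is an orbit of the parabolic subgroup $B\,\mathrm{SL}_2$, and the Hilbert series of its closure is symmetric in $t_j,t_{j+1}$.
\end{proof}

\section{Heights and Weak Order}\label{sec:heights}
In this section, we establish the properties of heights used in the rest of the paper. Arrows and heights make sense for a perfect matching of any finite totally ordered set. We fix such a matching, write $p'$ for the partner of $p$, and write $h$ for the height function. A vertex $p$ is an \emph{opener} if $p<p'$ and a \emph{closer} otherwise.

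\begin{example}\label{ex:running}
The matching $z=361542$ has arcs $\{1,3\}$, $\{2,6\}$, $\{4,5\}$, and $\ell(z)=3$. A longest path from $1$ is $1\to3\to4\to5$. We have
\[
h_z=(4,2,3,2,1,1),\qquad \bm r(z)=(2,3,1,1,1,0),\qquad \sraj(z)=8.
\]
\end{example}

\begin{lemma}\label{lem:basic}
Heights have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p$ is an opener, then $h(p)=h(p')+1$.
\item A closer has an arrow to every later opener. Among the vertices of a fixed height, the openers precede the closers, and $p<q$ implies $p'>q'$.
\item If $c$ immediately follows $p$, then $p\to c$ if and only if $h(p)>h(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we use descending induction on $p$. Since $p\to p'$, it is enough to show $h(q)\leq h(p')$ whenever $p<q$ and $p'<q'$. If $q>p'$, then $p'\to q$. Otherwise $p<q<p'<q'$. Then $p'\to q'$, and induction gives $h(q)=h(q')+1\leq h(p')$.

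For (ii), a closer $p$ and a later opener $q$ satisfy $p'<p<q<q'$. The other claims hold because no arrow joins two vertices of equal height.

For (iii), one direction is clear. Suppose $p\not\to c$, so that $c'<p'$ and $c'\neq p$. We show $h(c)\geq h(p)$, and may assume $h(p)>1$. Choose $q$ with $p\to q$ and $h(q)=h(p)-1$. Then $q>c$. If $c'<q'$, then $c\to q$ and we are done. Otherwise $q'<c'<p'$, which forces $q=p'$ and $p<c<c'<q$. Consider any arrow $q\to v$. It has $v>q$ and $v'>p$. As $v\neq c'$ and $c$ immediately follows $p$, we get $v'>c$, so $c'\to v$. Hence $h(c')\geq h(q)$, and (i) gives $h(c)\geq h(p)$.
\end{proof}

To \emph{exchange} two adjacent vertices is to reverse their order while keeping all arcs. Exchanging the vertices in positions $j$ and $j+1$ turns $z$ into $s_jzs_j$. When we compare heights before and after an exchange, each vertex keeps its name.

\begin{lemma}\label{lem:exchange}
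Suppose $c$ immediately follows $p$ and $p\not\to c$. Exchanging $p$ and $c$ preserves the set of openers, preserves all arrows, and creates exactly the two arrows $c\to p$ and $c'\to p'$. In particular, $\ell$ drops by one and no height decreases. If $h(c)>h(p)$, then no height changes. If $h(c)=h(p)$, then the height of $c$ increases.
\end{lemma}
\begin{proof}
Only the order of the pair $\{p,c\}$ changes, and this pair is not an arc. So openers are preserved, and only the pairs $\{p,c\}$ and $\{p',c'\}$ can gain or lose an arrow. Since $c'<p'$, neither has an arrow before the exchange, and both have the stated arrows afterward. If $h(c)=h(p)$, the new arrow $c\to p$ raises the height of $c$.

Suppose $h(c)>h(p)$. By Lemma \ref{lem:basic}(ii), it cannot be that $p$ is a closer and $c$ an opener. In the other three cases, Lemma \ref{lem:basic}(i) gives $h(c')-h(p')\geq h(c)-h(p)>0$. Thus the old height function strictly decreases along every arrow of the new matching, and so it bounds the new heights from above.
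\end{proof}

\begin{lemma}\label{lem:reverse}
Suppose $c$ immediately follows $p$ and $h(p)\geq h(c)+2$. Then $p'<c'$, and exchanging $p$ and $c$ changes no height.
\end{lemma}
\begin{proof}
By parts (iii) and (i) of Lemma \ref{lem:basic}, we have $p\to c$ and $p'\neq c$. Hence $p'<c'$. Applying Lemma \ref{lem:exchange} to the new matching shows that the exchange deletes exactly the arrows $p\to c$ and $p'\to c'$. It cannot be that $p$ is an opener and $c$ a closer, since then $c'<p<c<p'$. So $h(p')-h(c')\geq h(p)-h(c)\geq2$. Heights drop by exactly one along each arrow of a longest path from a vertex, so no such path uses a deleted arrow.
\end{proof}

\section{An Orthodontia Formula for Symplectic Grothendieck Polynomials}\label{sec:ortho}
In this section, we build $\G_z$ from the constant $1$, one arc at a time. For $a<j$, define
\[
\pbar_{a,j}f=\dbar_j((x_a\oplus x_j)f).
\]
At $x_a=0$ this is the Demazure--Lascoux operator used in \cite{MSS}. It is the double orthodontia operator of Setiabrata and St.~Dizier \cite{SS}, with one of the $x$-variables in place of a $y$-variable.

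For $z\in I_n$ with $n\geq2$, let $z^-\in I_{n-2}$ be obtained by deleting the arc $\{1,z(1)\}$ and renumbering the other vertices in order.

\begin{proposition}\label{prop:onearc}
If $z\in I_n$ and $k=z(1)$, then
\[
\G_z=\prod_{1<p<k}(x_1\oplus x_p)\cdot\pbar_{1,k}\pbar_{1,k+1}\cdots\pbar_{1,n-1}\bigl(\G_{z^-}(x_2,\ldots,x_{n-1})\bigr).
\]
\end{proposition}
\begin{proof}
First let $k=n$, so that there are no operators. The claim is clear for $z=n\cdots21$. The product is symmetric in $x_2,\ldots,x_{n-1}$, so applying $\dbar_2,\ldots,\dbar_{n-2}$ along descents gives the claim for every $z^-$.

In general, let $z_j$ be the matching with $z_j(1)=j$ and $z_j^-=z^-$. For $2\leq j<n$, the index $j$ is a descent of $z_{j+1}$, and $s_jz_{j+1}s_j=z_j$. Therefore
\[
\G_z=\dbar_k\cdots\dbar_{n-1}\Bigl(\prod_{1<p<n}(x_1\oplus x_p)\cdot\G_{z^-}(x_2,\ldots,x_{n-1})\Bigr).
\]
Now move each factor $x_1\oplus x_p$ to the left of all operators $\dbar_j$ with $j>p$.
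\end{proof}

Define the \emph{orthodontic sequence} $(k_1,\ldots,k_{n/2})$ of $z$ by $k_1(z)=z(1)$ and $k_{a+1}(z)=k_a(z^-)+1$. Iterating Proposition \ref{prop:onearc} gives the orthodontia formula.

\begin{theorem}\label{thm:ortho}
If $z\in I_n$ has orthodontic sequence $(k_1,\ldots,k_{n/2})$, then
\[
\G_z=\Phi_1\Phi_2\cdots\Phi_{n/2}(1),\qquad\text{where}\quad \Phi_a=\prod_{a<p<k_a}(x_a\oplus x_p)\cdot\pbar_{a,k_a}\pbar_{a,k_a+1}\cdots\pbar_{a,n-a}.
\]
\end{theorem}

The next identity is the reason these operators give control of degrees.

\begin{lemma}\label{lem:operator}
For $j\geq2$ and any polynomial $f$,
\[
\pbar_{1,j}f=(1-x_1)(1-x_{j+1})f+(x_1\oplus x_{j+1})\dbar_jf.
\]
In particular, $\pbar_{1,j}f=f$ if $\dbar_jf=f$.
\end{lemma}
\begin{proof}
We have $\pbar_{1,j}f=\partial_j(gf)$, where
\[
g=(1-x_{j+1})(x_1\oplus x_j)=(1-x_{j+1})-(1-x_1)(1-x_j)(1-x_{j+1}).
\]
Here $\partial_jg=1$ and $s_jg=(x_1\oplus x_{j+1})(1-x_j)$. The Leibniz rule and \eqref{eq:leibniz} yield $\pbar_{1,j}f=f+(x_1\oplus x_{j+1})(\dbar_jf-f)$, which is the claim.
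\end{proof}

\begin{definition}\label{def:sweep}
Let $z\in I_n$ and $k=z(1)$. Delete $1$ and $k$, and place the other vertices in increasing order into \emph{slots} numbered $2,\ldots,n-1$. The vertices keep their names. The \emph{current matching} is their matching, ordered by slots.

A \emph{sweep} $\sigma$ of $z$ consists of steps $p=n,n-1,\ldots,k+1$, performed in this order. (If $k=n$, there is one sweep and it has no steps.) Step $n$ declares the vertex $n$ to be the \emph{carrier}, and is called \emph{idle}. At the start of step $p<n$, the vertex $p$ is in slot $p-1$ and the carrier $c$ is in slot $p$.
\begin{itemize}
\item If $p\to c$ in the current matching, the step is \emph{idle}, and $p$ becomes the carrier.
\item Otherwise the step is \emph{active}, and there are two choices. In a \emph{handoff}, $p$ becomes the carrier. In a \emph{pass}, $p$ and $c$ are exchanged and $c$ remains the carrier.
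\end{itemize}
Let $z_\sigma\in I_{n-2}$ be the final matching, renumbered in the order of the slots. Set
\[
\wt(\sigma)=\prod_{1<p<k}(x_1\oplus x_p)\prod_{\text{passes }p}(x_1\oplus x_p)\prod_{\text{handoffs }p}(1-x_1)(1-x_p).
\]
\end{definition}

Successive carriers have decreasing names, and the vertex left in slot $p$ by step $p$ never moves again. Deleting the arc $\{1,k\}$ lowers $\ell$ by $k-2$, so Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:length}
\ell(z)=(k-2)+\#\{\text{passes of }\sigma\}+\ell(z_\sigma).
\end{equation}

\begin{proposition}\label{prop:sweep}
For $z\in I_n$ with $n\geq 2$, the polynomial $\G_z$ does not involve $x_n$, and
\[
\G_z=\sum_{\text{sweeps }\sigma}\wt(\sigma)\,\G_{z_\sigma}(x_2,\ldots,x_{n-1}).
\]
\end{proposition}
\begin{proof}
The first claim follows from the formula, which we prove by induction on $n$ using Proposition \ref{prop:onearc}. The case $k=n$ is immediate. Let $k<n$. By induction, $\G_{z^-}(x_2,\ldots,x_{n-1})$ involves neither $x_{n-1}$ nor $x_n$, so $\pbar_{1,n-1}$ fixes it. This accounts for step $n$.

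For $k<p<n$, apply $\pbar_{1,p-1}$ to the polynomial of the current matching, with variables indexed by slots. If step $p$ is idle, the polynomial is fixed, by Lemmas \ref{lem:nondescent} and \ref{lem:operator}. If step $p$ is active, the two terms of Lemma \ref{lem:operator} correspond to the handoff and the pass, by Theorem \ref{thm:WY}. Their coefficients involve only $x_1$ and $x_p$, so they commute with the remaining operators $\pbar_{1,j}$, which have $2\le j\leq p-2$.
\end{proof}

\begin{example}\label{ex:sweeps}
The matching $z=361542$ has orthodontic sequence $(3,5,4)$, so
\[
\G_z=(x_1\oplus x_2)\,\pbar_{1,3}\pbar_{1,4}\pbar_{1,5}\bigl((x_2\oplus x_3)(x_2\oplus x_4)\bigr).
\]
Step $5$ of a sweep is active. Step $4$ is idle after a handoff and active after a pass. With $t_i=1-x_i$, the three sweeps give
\begin{align*}
\G_z&=(1-t_1t_2)\Bigl(t_1t_5(1-t_2t_3)(1-t_2t_4)+(1-t_1t_5)t_1t_4(1-t_2t_3)+(1-t_1t_5)(1-t_1t_4)\Bigr)\\
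&=(1-t_1t_2)\bigl(1-t_1t_2(t_3t_4+t_3t_5+t_4t_5)+t_1t_2t_3t_4t_5(t_1+t_2)\bigr).
\end{align*}
Thus $\T_z=x_1^2x_2^2x_3x_4x_5(x_1+x_2)$. Its degree and leading monomial agree with Example \ref{ex:running}.
\end{example}

\begin{remark}
The weights in Proposition \ref{prop:sweep} have the form familiar from bumpless pipe dreams \cite{Wei}, and bumpless models for involutions have recently appeared in \cite{HW,MMY}. We expect the expansion to be closely related to those models. What we need from it is the recursive structure.
\end{remark}

\section{Application to Degree and Regularity}\label{sec:degree}
In this section, we find the sweeps that contribute in the highest degree and prove Theorem \ref{thm:main}. Fix $z\in I_n$ with $n\geq 2$, and set
\[
k=z(1),\qquad h=h_z,\qquad M=h(k)-1.
\]
From now on, inequalities between vertices compare their names, that is, their positions in $z$. We say \emph{precedes} for the order of the slots during a sweep.

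For $s\in[M+1]$, the \emph{record} $q_s$ is the largest vertex of height $s$ in $z$. A longest path from a vertex $v$ visits each height below $h(v)$. Hence every vertex $v>q_s$ has $h(v)<s$. Since $k\to v$ for all $v>k$, we have
\[
k=q_{M+1}<q_M<\cdots<q_1=n,\qquad\text{and}\qquad h(1)=M+2.
\]

No arrow ends at $1$, and the only arrow ending at $k$ starts at $1$. Deleting these two vertices therefore changes no other height, and so
\begin{equation}\label{eq:delete}
\sraj(z)=\sraj(z^-)+2(n-2-M).
\end{equation}
During a sweep $\sigma$, the current height of a vertex $v$ starts at $h(v)$ and weakly increases to a final value $h^*(v)$, by Lemma \ref{lem:exchange}. By Lemma \ref{lem:basic}(i), both ends of an arc increase together. The total amount by which they increase is the \emph{rise} of the arc. Let $\rise(\sigma)$ be the sum of the rises of all arcs, and let $\idle(\sigma)$ be the number of idle steps. Then
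\[
\sraj(z_\sigma)=\sraj(z^-)-2\rise(\sigma)\qquad\text{and}\qquad\deg\wt(\sigma)=2(n-2-\idle(\sigma)).
\]
With \eqref{eq:delete}, this gives
\begin{equation}\label{eq:defect}
\deg\wt(\sigma)+\sraj(z_\sigma)=\sraj(z)-2\bigl(\idle(\sigma)+\rise(\sigma)-M\bigr).
\end{equation}

Suppose $s\leq M$ and step $q_s$ is active, with carrier $c$ at its start. Then $c>q_s$, so $h(c)<s$. On the other hand, Lemma \ref{lem:basic}(iii) shows that the current height of $c$ is already at least $s$. Thus
\begin{equation}\label{eq:charge}
h(c)<s\leq h^*(c).
\end{equation}
In this situation we say that $s$ is \emph{charged} to the arc containing $c$.

\begin{lemma}\label{lem:bound}
Every sweep $\sigma$ satisfies $\idle(\sigma)+\rise(\sigma)\geq M$. If equality holds, then every idle step is at a record, and the charges to an arc of rise $d$ are $d$ consecutive integers.
\end{lemma}
\begin{proof}
Each $s\in[M]$ either has an idle step $q_s$ or is charged to an arc. So it suffices to show that the charges to an arc of rise $d$ lie in a set of $d$ consecutive integers.

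Let the arc have opener $o$ and closer $e$, and put $a=h(e)$. By \eqref{eq:charge}, charges made through $e$ lie in $\{a+1,\ldots,a+d\}$, and charges made through $o$ lie in $\{a+2,\ldots,a+d+1\}$. We are done unless both kinds occur. Suppose that $u$ is charged through $e$, and let $s$ be any charge through $o$. We show that $s\leq a+d$.

The vertex $e$ is the carrier before $o$ is, so $u<s$. Put $q=q_s$. At step $q$ we have $q\not\to o$, so the vertices $q,o,e,q'$ occupy slots in this order. Thus $q$ is an opener and $h(q')=s-1$. It follows that
\[
q'\leq q_{s-1}\leq q_u<e.
\]
Since $e$ now precedes $q'$, these two vertices have been exchanged. This created the arrow $e\to q'$, so $a+d=h^*(e)>h(q')=s-1$.
\end{proof}

\begin{definition}
A sweep $\sigma$ is \emph{optimal} if $\idle(\sigma)+\rise(\sigma)=M$. The \emph{greedy sweep} $\gamma$ chooses the pass at an active step $p$ exactly when the carrier has greater current height than $p$. For any sweep $\sigma$, let $m_\sigma$ be the top-degree monomial of $\wt(\sigma)$:
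\[
m_\sigma=\prod_{1<p<k}x_1x_p\prod_{\text{active }p}x_1x_p.
\]
\end{definition}

\begin{lemma}\label{lem:greedy}
The greedy sweep is optimal. At its end, the vertex in slot $p$ has height $h(p)-1$ if $p$ is a record, and height $h(p)$ otherwise. Moreover,
\[
m_\gamma\prod_{p=2}^{n-1}x_p^{r_{p-1}(z_\gamma)}=\bm x^{\bm r(z)}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:exchange}, no height changes during $\gamma$. By Lemma \ref{lem:basic}(iii), step $p<n$ with carrier $c$ is idle exactly when $h(p)>h(c)$. In all cases, the next carrier has height $\max(h(p),h(c))$ and the vertex left in slot $p$ has height $\min(h(p),h(c))$. So after step $p$ the carrier has height $\max_{v\geq p}h(v)$, and the idle steps are exactly $q_1,\ldots,q_M$. This proves optimality and the claim about the slots $p>k$. If $k<n$, slot $k$ holds the last carrier, of height $M=h(k)-1$. The slots $p<k$ are untouched.

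For $2\leq p\leq n-1$, the number $r_{p-1}(z_\gamma)$ is $n-p$ minus the height in slot $p$. The variable $x_p$ divides $m_\gamma$, to the first power, exactly when $p$ is not a record. In both cases the total exponent of $x_p$ is $n+1-p-h(p)=r_p(z)$. The exponent of $x_1$ is $n-2-M=r_1(z)$, and that of $x_n$ is $0=r_n(z)$.
\end{proof}

\begin{proposition}\label{prop:degree}
The polynomial $\G_z$ has degree $\sraj(z)$. The coefficients of $\T_z$ are nonnegative, the monomial $\bm x^{\bm r(z)}$ appears in $\T_z$, and
\begin{equation}\label{eq:toprec}
\T_z=\sum_{\sigma\text{ optimal}}m_\sigma\,\T_{z_\sigma}(x_2,\ldots,x_{n-1}).
\end{equation}
\end{proposition}
\begin{proof}
We induct on $n$, starting from the empty matching, whose polynomial is $1$. By \eqref{eq:defect} and Lemma \ref{lem:bound}, the term of $\sigma$ in Proposition \ref{prop:sweep} has degree at most $\sraj(z)$, with equality exactly when $\sigma$ is optimal. The top term of $x_1\oplus x_p$ is $-x_1x_p$, and that of $(1-x_1)(1-x_p)$ is $x_1x_p$. By \eqref{eq:length}, the top-degree component of the term of $\sigma$ is therefore
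\[(-1)^{\ell(z)}m_\sigma\T_{z_\sigma}(x_2,\ldots,x_{n-1}).\]
These components all have the same sign, so they do not cancel. Lemma \ref{lem:greedy} supplies an optimal sweep that contributes $\bm x^{\bm r(z)}$.
\end{proof}

\begin{proposition}\label{prop:tails}
For each $i\in[n]$, the total degree of $\G_z$ in the variables $x_i,\ldots,x_n$ is $r_i(z)+\cdots+r_n(z)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:degree}, only the upper bound for $i\geq2$ remains. We induct on $n$ and fix a sweep $\sigma$. Let $c=k$ if $i\leq k$, and let $c$ be the carrier after step $i$ if $i>k$. At the end of $\sigma$, the slots $i,\ldots,n-1$ hold the vertices of $V=\{i,\ldots,n\}\setminus\{c\}$. Let $J$ be the set of $p\geq i$ such that $p=k$ or step $p$ is idle. By induction, the degree of the term of $\sigma$ in $x_i,\ldots,x_n$ is
\[
(n+1-i-\#J)+\sum_{p=i}^{n-1}(n-p)-\sum_{v\in V}h^*(v).
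\]
Subtracting this from $r_i(z)+\cdots+r_n(z)$ leaves
\begin{equation}\label{eq:tail}
\#J+\sum_{v\in V}\bigl(h^*(v)-h(v)\bigr)-h(c).
\end{equation}
For each $s\in[h(c)]$ we have $q_s\geq c\geq i$. Either $q_s\in J$, or \eqref{eq:charge} gives a vertex $v>q_s$ with $h(v)<s\leq h^*(v)$. Such a vertex lies in $V$ and serves at most $h^*(v)-h(v)$ values of $s$. Hence \eqref{eq:tail} is nonnegative.
\end{proof}

\begin{namedtheorem}[\ref{thm:main}]
For any $z\in I_n$, we have $\deg\G_z=\sraj(z)$ and $\reg\mathbb{C}[X_z]=\frac12\sraj(z)-\ell(z)$. The leading monomial of $\G_z$ is $\bm x^{\bm r(z)}$ in every term order with $x_1<\cdots<x_n$.
\end{namedtheorem}
\begin{proof}
The degree is given by Proposition \ref{prop:degree}. Since $\T_z(1,\ldots,1)>0$, the polynomial $\G_z(1-t,\ldots,1-t)$ also has degree $\sraj(z)$. The regularity now follows from \eqref{eq:reg}.

By Proposition \ref{prop:tails}, any monomial of $\G_z$ can be turned into $\bm x^{\bm r(z)}$ by multiplying by a power of $x_1$ and then repeatedly replacing a factor $x_j$ with $x_{j+1}$. Both operations move up in the term order.
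\end{proof}

The next two examples recover known formulas.

\begin{example}\label{ex:typeA}
For $w\in S_m$, define $z\in I_{2m}$ by $z(i)=m+w(i)$ for $i\in[m]$. Then $X_z$ is the product of the matrix Schubert variety of $w$ with an affine space, and $\ell(z)=\binom m2+\inv(w)$. Let $L_i$ be the length of a longest increasing subsequence of $w$ starting in position $i$. Then $h_z(m+w(i))=L_i$ and $h_z(i)=L_i+1$. The regularity is $\binom{m+1}2-\sum_iL_i-\inv(w)$, as in \cite{PSW}.
\end{example}

\begin{example}
Consider the skew-symmetric $m\times m$ matrices of rank at most $2e$, with $d=m-2e\geq1$. Apply Remark \ref{rem:partial} to the arcs $\{1,2\},\ldots,\{2e-1,2e\}$. The resulting $z$ has $\ell(z)=\binom d2$, with $r_p(z)=d-1$ for $p\leq m$ and $r_p(z)=0$ for $p>m$. The regularity is $\frac12m(d-1)-\binom d2=e(m-2e-1)$, the classical value.
\end{example}

We finish this section with the largest possible regularity. It is twice the maximum found in \cite{PSW} for ordinary matrix Schubert varieties of permutations in $S_m$.

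\begin{corollary}\label{cor:max}
Let $m\geq1$, and choose $d$ with $\binom d2\leq m\leq\binom{d+1}2$. Then
\[
\max_{z\in I_{2m}}\reg\mathbb{C}[X_z]=m(m+1)-2dm+2\binom{d+1}3.
\]
\end{corollary}
\begin{proof}
Let $z$ have $N_s$ vertices of height $s$. The two ends of an arc have different heights. The ends of two arcs form no pair of equal height if the arcs lie side by side, at most one such pair if they cross, and at most two if they are nested. Hence $\ell(z)\geq\sum_s\binom{N_s}2$, and Theorem \ref{thm:main} gives
\[
2\reg\mathbb{C}[X_z]\leq\binom{2m+1}2-\sum_{s\geq1}\sum_{b=0}^{N_s-1}(s+2b).
\]
By Lemma \ref{lem:basic}(i), exactly $m$ terms of the double sum have $s$ of the form $2a+1$, and exactly $m$ have $s$ of the form $2a+2$. The least sum of $a+b$ over $m$ distinct pairs $(a,b)$ of nonnegative integers is $S=(d-1)m-\binom{d+1}3$. So the double sum is at least $3m+4S$, and the regularity is at most $m(m-1)-2S$. This is the stated value.

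For equality, choose $m$ pairs attaining $S$. They form a Young diagram; let $\alpha_a$ of them have first coordinate $a$. Let $z$ consist of side-by-side blocks of $\alpha_0,\alpha_1,\ldots$ mutually nested arcs, listed from right to left. In block $a$, the closers have height $2a+1$ and the openers have height $2a+2$. Both inequalities above are then equalities.
\end{proof}

\section{Sorted Matchings and Top-Degree Components}\label{sec:top}
In this section, we prove Theorem \ref{thm:top}. Lemma \ref{lem:reverse} reduces the problem to the following class, for which we show that \eqref{eq:toprec} has a single term. We keep the notation of Section \ref{sec:degree}.

\begin{definition}
A matching $z\in I_n$ is \emph{sorted} if $\bm r(z)$ is weakly decreasing. Equivalently, $h(p)\leq h(p+1)+1$ for all $p<n$. (This is a different condition from the one called sorted in \cite{MSS}.)
\end{definition}

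\begin{lemma}\label{lem:staysorted}
If $z$ is sorted and $\gamma$ is its greedy sweep, then $z_\gamma$ is sorted.
\end{lemma}
\begin{proof}
Let $g(p)$ be the final height in slot $p$, as given by Lemma \ref{lem:greedy}, and let $2\leq p\leq n-2$. If $p+1$ is not a record, then $g(p)\leq h(p)\leq h(p+1)+1=g(p+1)+1$. If $p+1=q_s$, we must show $g(p)\leq s$. When $s\leq M$, either $p=q_{s+1}$ and $g(p)=s$, or $p>q_{s+1}$ and $h(p)\leq s$. When $s=M+1$, we have $p=k-1\geq2$. Then $p\not\to k$, and Lemma \ref{lem:basic}(iii) gives $h(p)\leq h(k)=s$.
\end{proof}

\begin{lemma}\label{lem:closers}
Let $z$ be sorted and $s\leq M$. If $q_s$ is a closer, then step $q_s$ is idle in every sweep. If $q_s$ is an opener, then $s\geq 2$ and $q_{s-1}$ is a closer.
\end{lemma}
\begin{proof}
Put $q=q_s$, and suppose first that $q$ is a closer. Then $q'$ is the smallest vertex of height $s+1$. Indeed, by Lemma \ref{lem:basic}, a smaller one would be an opener whose partner has height $s$ and exceeds $q$. Now $h(1)>s+1$, and heights drop by at most one from each vertex to the next. So all vertices $v\leq q'$ have $h(v)\geq s+1$. Any $c>q$ has $h(c)\leq s-1$, hence $h(c')\leq s$, hence $c'>q'$. Thus $q\to c$ for every $c>q$. Arrows persist during a sweep, so step $q$ is idle.

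If $q$ is an opener, then $q'$ is a closer of height $s-1$. By Lemma \ref{lem:basic}(ii), $q_{s-1}$ is a closer as well.
\end{proof}

\begin{lemma}\label{lem:norise}
If $z$ is sorted and $\sigma$ is optimal, then $\rise(\sigma)=0$, and the idle steps of $\sigma$ are exactly $q_1,\ldots,q_M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:bound}, all steps at non-records are active. By Lemma \ref{lem:closers}, no two consecutive integers are both charged. So Lemma \ref{lem:bound} shows that each arc either has rise $0$ and no charge, or has rise $1$ and exactly one charge. In the second case, suppose $u$ is charged through the vertex $v$. By \eqref{eq:charge} and the discussion before it, the height of $v$ goes from $u-1$ to $u$, and it does so before step $q_u$.

It remains to show that nothing is charged. Suppose otherwise, and let $s$ be the largest charge. Put $q=q_s$, let $c$ be the carrier at the start of step $q$, and let $f=\{c,c'\}$. Thus $h(c)=s-1$. By Lemma \ref{lem:closers}, $q$ is an opener, and $q_{s-1}$ is a closer whose step is idle. All other charges are therefore at most $s-2$. This has two consequences.
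\begin{enumerate}[label=(\alph*)]
\item From step $q_{s-1}$ on, no arc other than $f$ rises.
\item A vertex outside $f$ whose height ever increases has final height at most $s-1$, and at most $s-2$ if it is a closer.
\end{enumerate}

\emph{Case 1: $c$ is a closer.} Then $h(c')=s$, and $c'$ has current height $s+1$ from step $q$ on. Since step $q$ is active, $c'\neq q$, and so $c'<q$. The largest vertex of height $s$ in $z$ is the opener $q$. By Lemma \ref{lem:basic}, $z$ has no closer of height $s$, and hence no opener of height $s+1$.

Let $v+1$ be the smallest vertex with $h(v+1)\leq s$. Since $h(1)>s$ and $z$ is sorted, $v\geq 1$ and $h(v)=s+1$. So $v$ is a closer with $v<c'$, and $v\to c'$. If $v\neq k$, then $h^*(v)\geq s+2$, contradicting (b). Therefore $v=k$, which gives $s=M$ and $k<c'<q$. Step $c'$ is then active, so its carrier is not in $f$. By Lemma \ref{lem:basic}(iii), that carrier has current height at least $s+1$. Its height in $z$ is at most $M=s$. This again contradicts (b).

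\emph{Case 2: $c$ is an opener.} Then $h(c')=s-2$. Since $q\not\to c$ at step $q$, the vertex $c'$ precedes $q'$ at that time. Arrows persist, so $q\not\to c$ in $z$ as well. Hence
\[
q<c<c'<q'\leq q_{s-1},
\]
and all steps $p$ with $c\leq p<q_{s-1}$ are active.

The carrier at the start of step $c$ is not in $f$ and exceeds $q$. By (b), its current height is at most $s-1$. By Lemma \ref{lem:basic}(iii), both it and $c$ have current height exactly $s-1$. In particular, $f$ has not yet risen. By (a), no height changes between step $q_{s-1}$ and the start of step $c$.

At an active step that changes no height, the height of the carrier cannot increase. In the range of steps just described, it begins at $s-1$ by (b), and it ends at $s-1$. So it is constantly $s-1$. The vertex $q'$ has current height $s-1$ by (b), so passing it would change a height. Thus $q'$ is the carrier after step $q'$. The vertex $c'$ has current height $s-2$, so step $c'$ is a pass, made by a carrier $v\leq q'$ of current height $s-1$.

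Since $c'$ is a closer and $c'\not\to v$, the vertex $v$ is a closer. By (b), $h(v)=s-1$. But $q$ is the largest opener of height $s$ in $z$, so $q'$ is the smallest closer of height $s-1$, by Lemma \ref{lem:basic}. Hence $v=q'$, and $q'$ precedes $c'$ from then on. This contradicts the order of these vertices at step $q$.
\end{proof}

\begin{proposition}\label{prop:sorted}
If $z$ is sorted, then the greedy sweep is its only optimal sweep, and $\T_z=\bm x^{\bm r(z)}$.
\end{proposition}
\begin{proof}
Let $\sigma$ be optimal and let $s\in[M]$. By Lemma \ref{lem:norise}, no height changes during $\sigma$, the carrier after step $q_s$ has height $s$, and the steps $p$ with $q_{s+1}<p<q_s$ are active. Suppose there are such steps. The height of the carrier weakly decreases along them. The last of them is $p=q_{s+1}+1$, which has $h(p)=s$ because $z$ is sorted. By Lemma \ref{lem:basic}(iii), the carrier has height $s$ both before and after that step, and hence throughout. So $\sigma$ passes each of these vertices $p$ with $h(p)<s$. It passes none with $h(p)=s$, since that would change a height. Thus $\sigma$ is greedy.

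The formula for $\T_z$ now follows by induction on $n$ from \eqref{eq:toprec} and Lemmas \ref{lem:greedy} and \ref{lem:staysorted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
The sorted case is Proposition \ref{prop:sorted}. Suppose $r_j<r_{j+1}$, that is, $h(j)\geq h(j+1)+2$. Put $y=s_jzs_j$. By Lemma \ref{lem:reverse}, $j$ is a descent of $y$, and $h_y$ is obtained from $h_z$ by swapping entries $j$ and $j+1$. This gives the formula for $\bm r(y)$. By Theorem \ref{thm:main}, $\G_y$ and $\G_z$ have the same degree. Comparing the components of that degree in
\[
\G_z=\partial_j\G_y-\partial_j(x_{j+1}\G_y),
\]
and using $\ell(y)=\ell(z)+1$, we get $\T_z=\partial_j(x_{j+1}\T_y)$.

Since $\ell$ increases at each stage, the recursion reaches a sorted matching, after using some indices $j_1,\ldots,j_l$. The code $\mu$ of that matching is a partition with $\mu_p\leq n-p$. Hence $\dbar_{j_1}\cdots\dbar_{j_l}\bm x^\mu=\mathfrak{G}_w$ for some $w\in S_n$. This polynomial has degree at most $|\mu|$, and its component of degree $|\mu|$ is $(-1)^l\T_z\neq0$.
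\end{proof}

\begin{example}
For $z=361542$ we have $r_1<r_2$. The matching $s_1zs_1=632541$ is sorted, with code $(4,1,1,1,1,0)$. So $\T_z=\partial_1(x_1^4x_2^2x_3x_4x_5)$, in agreement with Example \ref{ex:sweeps}.
\end{example}

Distinct ordinary Grothendieck polynomials often have proportional top-degree components \cite{PSW}. This never happens in the symplectic case.

\begin{corollary}
The polynomials $\T_z$, for $z\in I_n$, are linearly independent.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, it suffices to recover $z$ from $h_z$. All vertices of height $1$ are closers. Suppose the closers of height $s$ are known, and there are $a$ of them. By Lemma \ref{lem:basic}, their partners are the first $a$ vertices of height $s+1$, in reverse order, and the other vertices of height $s+1$ are closers.
\end{proof}

\section{Below the Top Degree}\label{sec:lower}
We close by noting a difference between the ordinary and symplectic theories. Every monomial of $\mathfrak{G}_w$ divides a top-degree monomial of $\mathfrak{G}_w$. This was conjectured in \cite{MSS2} and proved by Nguyen-Dang and Wang \cite{NW}. In spite of Theorem \ref{thm:top}, the same statement for $\G_z$ is false.

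\begin{example}
Let $z=53281764$. Then $h_z=(4,4,3,2,3,2,1,1)$, so $z$ is sorted and
\[
\T_z=x_1^4x_2^3x_3^3x_4^3x_5x_6x_7.
\]
With $t_i=1-x_i$, Proposition \ref{prop:sweep} gives $\G_{215634}=1-t_1t_2t_3t_4$, and then
\[
\G_z=(1-t_1t_2)(1-t_1t_3)(1-t_1t_4)\Bigl(t_1t_7\,\G_{216543}(x_2,\ldots,x_7)+(1-t_1t_7)(1-t_1t_2t_3t_4t_5t_6)\Bigr).
\]
This has degree $5$ in $x_1$, so some monomial of $\G_z$ does not divide $\T_z$.
\end{example}

Proposition \ref{prop:tails} gives the degree of $\G_z$ in each final segment of the variables. What is its degree in an arbitrary set of variables?

Our results do not cover symmetric matrices, whose K-polynomials do not in general satisfy the divided difference recurrence \cite{MP1}. Is there an ascending formula that determines their degrees?

\end{document}
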